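\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dD}{\dim_{\rm D}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title[Sponges with large dimension gap]{Gatzouras--Lalley-type sponges\\ with large dimension gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hausdorff dimension of a Gatzouras--Lalley carpet is the supremum of the dimensions of its invariant measures. Das and Simmons showed that this fails for self-affine sponges in $\R^3$ and asked how large the gap can be. We show that it can be nearly the whole dimension of the ambient space: over all diagonal self-affine sets in $\R^d$, the supremum of the gap lies between $d-\sqrt{2d}-1$ and $d-\lfloor\sqrt d\rfloor$. There is a strongly separated sponge of Hausdorff dimension greater than $(d-1)/2$ whose invariant measures all have dimension less than $1$. If all invariant measures have dimension at most $D\geq1$, then the largest possible Hausdorff dimension is $(1-\frac1{2D}+o(1))d$ as $d\to\infty$. These upper bounds allow arbitrary overlaps. As an application, we construct a linear horseshoe whose Hausdorff dimension exceeds the sum of the Hausdorff dimensions of its stable and unstable slices.
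\end{abstract}

\maketitle

\section{Informal Introduction}

The usual way to find the Hausdorff dimension of a self-affine set is to compute the dimensions of its invariant measures and take their supremum, called the \emph{dynamical dimension}. This gives the right answer for the planar carpets of Gatzouras and Lalley \cite{GL}. Kolossv\'ary and Simon \cite{KS} showed that it also does so for a class of triangular carpets with overlaps and for certain three-dimensional systems built from them. As they point out, the method cannot work in general: Das and Simmons \cite{DS} found a sponge in $\R^3$ whose Hausdorff dimension exceeds its dynamical dimension.

The example of \cite{DS} is perturbative, and its gap is small. This leaves a basic question open. Do invariant measures give at least approximately the dimension of a self-affine set?

We show that they do not. There are sponges in $\R^d$ whose codimension and dynamical dimension are both about $\sqrt{d/2}$. We also prove that the order $\sqrt d$ cannot be improved for any diagonal system, whatever its overlaps. For a fixed bound on the dynamical dimension, our examples are asymptotically optimal, including the constant.

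\subsection{Methods used to estimate the gap}

\begin{itemize}
\item In the examples, the entropy available in a coordinate is tied to the logarithm of the ratio of two consecutive Lyapunov exponents, arranged in a cycle. Jensen's inequality bounds the dimension of every invariant measure by a telescoping sum. The Hausdorff dimension is bounded from below by a product measure which changes periodically on a logarithmic time scale. The use of such measures is due to Das and Simmons.
\item For the upper bounds we cut finite random words out of a Frostman measure and concatenate independent copies of them. Only entropy which is visible at the scale of the cylinders is counted, so overlaps do no harm. This step is in the spirit of local entropy averages \cite{HoSh} and of the homogeneous subsystems in \cite{FS,KS}.
\item A separating hyperplane turns a bound on the dynamical dimension into linear inequalities for the Frostman measure. One of them gives the order $\sqrt d$. The whole family reduces the sharp asymptotic problem to a question about bin packing.
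\end{itemize}

\section{Formal Introduction}

\subsection{Self-affine sponges}

Throughout, $d\geq3$ and $[d]=\{1,\ldots,d\}$. A \emph{sponge} is the attractor $\Lambda=\bigcup_if_i(\Lambda)$ of an iterated function system (IFS) of the form
\begin{equation*}
f_i(x)=\big(f_{i,1}(x_1),\ldots,f_{i,d}(x_d)\big),\qquad f_{i,j}(x_j)=a_{i,j}x_j+t_{i,j},\qquad 0<|a_{i,j}|<1,
\end{equation*}
where $i\in[N]$. After a change of coordinates we assume that each $f_i$ maps $[0,1]^d$ into itself. No separation is assumed unless it is stated.

Let $\Sigma=[N]^{\N}$, let $\sigma$ be the left shift and let $\Pi:\Sigma\to\Lambda$ be the natural projection. For a measure $\nu$, we write $\dH\nu$ for the least Hausdorff dimension of a Borel set of full measure. The \emph{dynamical dimension} is
\begin{equation*}
\dD\Lambda:=\sup\{\dH\Pi_*\mu:\ \mu\text{ is a $\sigma$-invariant probability measure}\}.
\end{equation*}
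The IFS is regarded as part of the data. The \emph{dimension gap} is $\dH\Lambda-\dD\Lambda\geq0$.

\begin{definition}
We say that $\Lambda$ is
\begin{itemize}
\item a \texttt{Bara\'nski sponge} if, for each $j$, any two of the maps $f_{i,j}$ either coincide or send $(0,1)$ to disjoint intervals;
\item a \texttt{Gatzouras--Lalley-type (GL) sponge} if it is a Bara\'nski sponge and $a_{i,1}>\cdots>a_{i,d}>0$ for every $i$;
\item \texttt{strongly separated} if the boxes $f_i([0,1]^d)$ are pairwise disjoint subsets of $(0,1)^d$.
\end{itemize}
\end{definition}

A strongly separated sponge is the repeller of the expanding map given by $f_i^{-1}$ near $f_i([0,1]^d)$. The measures $\Pi_*\mu$ above are then exactly the invariant measures of this repeller.

\subsection{Our contribution explained with a picture}

Think of a long word as being read one letter at a time. In each coordinate, a letter contracts by some amount and supplies some entropy per unit of logarithmic contraction. We call the latter quantity the density in that coordinate. Roughly speaking, the dimension of an invariant measure adds up the $d$ densities at the same \emph{time}, whereas the Hausdorff dimension adds them up at the same \emph{scale}. Different coordinates reach a given scale at different times. In our examples a coordinate passes through few scales during the long periods in which its density is low. Figure~\ref{fig} shows the effect for $d=3$.

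\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.4,yscale=1.7]
\draw[->] (0,0)--(3.3,0);
\node[below] at (1.5,0) {time};
\draw[thick] (0,0)--(1,.268)--(2,1)--(3,0);
\draw[thick,dashed] (0,1)--(1,0)--(2,.268)--(3,1);
\draw[thick,dotted] (0,.268)--(1,1)--(2,0)--(3,.268);
\draw (0,1.268)--(3,1.268) node[right]{$3-\sqrt3$};
\begin{scope}[xshift=4.8cm]
\draw[->] (0,0)--(3.3,0);
\node[below] at (1.5,0) {scale};
\draw[thick] (0,0)--(1,1)--(3,0);
\draw[thick,dashed] (0,.5)--(1,0)--(2,1)--(3,.5);
\draw[thick,dotted] (0,1)--(2,0)--(3,1);
\draw (0,1.5)--(3,1.5) node[right]{$3/2$};
\end{scope}
\end{tikzpicture}
\caption{One period of the three densities and their sum, plotted against time (left) and against scale (right), in suitable logarithmic units.}\label{fig}
\end{figure}

\subsection{Brief overview of carpets and sponges}

There is no gap for the planar carpets of Bedford \cite{Bed}, McMullen \cite{McM}, Gatzouras and Lalley \cite{GL} and Bara\'nski \cite{Bar}. The same holds for the overlapping carpets whose dimensions are found in \cite{FS,KS}, and for the sponges on a regular grid studied by Kenyon and Peres \cite{KP}.

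For typical or irreducible systems the Hausdorff dimension is the affinity dimension. See Falconer \cite{Fal}, B\'ar\'any, Hochman and Rapaport \cite{BHR}, and, for Zariski dense systems in every dimension, Li, Pan and Zhang \cite{LPZ}. Rapaport \cite{Rap} treats diagonal systems whose coordinate projections have no exact overlaps. Li, Pan, Tong and Xu \cite{LPTX} prove the corresponding formula for generic surface repellers. The column structure of carpets and sponges is excluded in these results.

Das and Simmons \cite{DS} expressed the Hausdorff dimension of a sponge with suitable separation as a supremum over non-stationary product measures, and used this to construct the first dimension gap. For these sponges they also bounded the ratio $\dH\Lambda/\dD\Lambda$ by $d-1$. Among their open questions they ask how large the gap can be in $\R^d$. Barral and Brunet \cite{BB} extended their variational principle to random sponges. We know of no earlier example in which the Hausdorff dimension is shown to be much larger, in ratio, than the dynamical dimension.

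\section{Main results}

\subsection{Sponges with a large gap}

Let $q_d>1$ be the solution of $\sum_{m=1}^{d-1}q^{-m}=1/(d-1)$, and put
\begin{equation*}
\theta_d:=1-\frac{d-2}{q_d^{\,d-1}-1}\in(0,1).
\end{equation*}

\begin{theorem}[Large gap]\label{thm:ex}
For all $\alpha,\varepsilon>0$ there is a strongly separated GL sponge $\Lambda\subset\R^d$ with
\begin{equation*}
\dD\Lambda\leq\theta_d\,\alpha+\varepsilon\quad\text{and}\quad\dH\Lambda\geq\sum_{m=0}^{d-1}\min\Big\{1,\frac{\alpha m}d\Big\}-\varepsilon .
\end{equation*}
\end{theorem}

The proof is in Section~\ref{sec:ex}.

\begin{corollary}\label{cor:n}
For every integer $2\leq n\leq d$ there is a strongly separated GL sponge $\Lambda\subset\R^d$ with
\begin{equation*}
\dD\Lambda<\frac dn\quad\text{and}\quad\dH\Lambda>d-\frac{n+1}2 .
\end{equation*}
\end{corollary}

\begin{proof}
At $\alpha=d/n$ the sum in Theorem~\ref{thm:ex} equals $d-(n+1)/2$, and it is strictly increasing in $\alpha$ there. Since $\theta_d<1$, it suffices to take a slightly larger $\alpha$ and a small $\varepsilon$.
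\end{proof}

\subsection{Upper bounds}

\begin{theorem}[Upper bounds]\label{thm:up}
Every sponge $\Lambda\subset\R^d$, with arbitrary overlaps, satisfies
\begin{enumerate}[(i)]
\item $\dH\Lambda-\dD\Lambda\leq(d-2)\min\{\dD\Lambda,\ d-\dH\Lambda\}$;
\item $\dD\Lambda\geq k-\dfrac{k^2}d\,(d-\dH\Lambda)$ for every $k\in[d]$.
\end{enumerate}
Every Bara\'nski sponge also satisfies
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item $\dH\Lambda\leq\dfrac d2\,\dD\Lambda$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:up}. The two theorems together give the size of the gap.

\begin{corollary}[Size of the gap]\label{cor:gap}
Taking the supremum over all sponges in $\R^d$, or only over strongly separated GL sponges,
\begin{equation*}
d-\sqrt{2d}-1<\sup_\Lambda\,(\dH\Lambda-\dD\Lambda)\leq d-\lfloor\sqrt d\rfloor .
\end{equation*}
Taking it over Bara\'nski sponges in $\R^d$ of positive dimension,
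\begin{equation*}
\frac{d-1}2<\sup_\Lambda\frac{\dH\Lambda}{\dD\Lambda}\leq\frac d2 .
\end{equation*}
\end{corollary}

\begin{proof}
The lower bounds follow from Corollary~\ref{cor:n} with $n=\lceil\sqrt{2d}\rceil$ and $n=d$. For the upper bounds use Theorem~\ref{thm:up}(ii) with $k=\lfloor\sqrt d\rfloor$, so that $k^2/d\leq1$, and Theorem~\ref{thm:up}(iii).
\end{proof}

The next theorem, proved in Section~\ref{sec:sharp}, shows that the examples are asymptotically extremal among all sponges.

\begin{theorem}[Sharp asymptotics]\label{thm:sharp}
For every $D>0$,
\begin{equation*}
\lim_{d\to\infty}\frac1d\sup\{\dH\Lambda:\ \Lambda\subset\R^d\text{ is a sponge},\ \dD\Lambda\leq D\}=
\begin{cases}
D/2,& D\leq1,\\
1-1/(2D),& D\geq1.
\end{cases}
\end{equation*}
\end{theorem}

\begin{remark}
We do not determine the coefficient of $\sqrt d$ in Corollary~\ref{cor:gap}, or the exact supremum for any fixed $d$. The upper bounds are proved for diagonal matrices only.
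\end{remark}

\subsection{Products and horseshoes}

Hasselblatt and Schmeling \cite{HaSc} conjectured that, at least generically or under mild hypotheses, the dimension of a hyperbolic set is the sum of the dimensions of its stable and unstable slices. In Section~\ref{sec:horse} we show that for Hausdorff dimension some such proviso is necessary, even when the holonomies are translations.

\begin{theorem}[Failure of additivity]\label{thm:prod}
For some $d$ there is a strongly separated sponge $\Lambda\subset\R^d$ with $\dH(\Lambda\times\Lambda)>2\dH\Lambda$. Consequently, there is a volume preserving linear horseshoe whose Hausdorff dimension is greater than the sum of the Hausdorff dimensions of its stable and unstable slices.
\end{theorem}

\section{Preliminaries}

\subsection{Notation}

We write $\log$ for the logarithm in base $2$, $\ln$ for the natural logarithm, and $H$ for Shannon entropy in bits. For a word $w=i_1\ldots i_n$ let
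\begin{equation*}
f_w=f_{i_1}\circ\cdots\circ f_{i_n},\qquad\chi_j(w)=-\log|a_{i_1,j}\cdots a_{i_n,j}|,\qquad\chi(w)=(\chi_j(w))_{j\in[d]},
\end{equation*}
and let $f_{w,j}$ be the $j$th coordinate map of $f_w$. The first $n$ letters of $\ii\in\Sigma$ form the word $\ii|n$. For real $k\geq0$ put $[x]_k=\lfloor2^kx\rfloor$. The letter $C$ stands for constants which depend only on $d$. We often use that $H(Y'|Y)\leq\log n$ if each value of $Y$ leaves at most $n$ possible values for $Y'$.

Self-affine measures of diagonal systems are exact dimensional, with no separation assumption, by Feng and Hu \cite{FH}. Hence, by \cite{You}, if $X$ is a random point whose law $\nu$ is such a measure, then
\begin{equation}\label{eq:entdim}
\dH\nu=\lim_{k\to\infty}\frac1kH\big([X_j]_k:j\in[d]\big).
\end{equation}

\subsection{Blocks}

A \emph{block} is a random non-empty word $w$ whose length and whose vector $\chi(w)$ are not random. For $J\subset[d]$ put
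\begin{equation*}
h_w(J):=H\big([f_{w,j}(0)]_{\chi_j(w)}:j\in J\big).
\end{equation*}

\begin{lemma}\label{lem:conc}
There is a constant $C_0=C_0(d)>0$ with the following property. Let $w^1,\ldots,w^r$ be independent blocks, let $Z$ be any random point of $[0,1]^d$ and let $X=f_{w^1\ldots w^r}(Z)$. Given $[d]\supset J_1\supset\cdots\supset J_r$, put $k_j=\sum_{l:\,j\in J_l}\chi_j(w^l)$. Then
\begin{equation*}
H\big([X_j]_{k_j}:j\in J_1\big)\geq\sum_{l=1}^r\big(h_{w^l}(J_l)-C_0\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $k_j^l$ be the part of the sum $k_j$ which comes from the first $l$ blocks, and let $V_l=([X_j]_{k^l_j})_{j\in J_1}$. Write $v=w^1\ldots w^{l-1}$. Each of $V_l$ and $v$ leaves boundedly many values for $V_{l-1}$. Therefore
\begin{equation*}
H(V_l)-H(V_{l-1})\geq H(V_l|V_{l-1})-C\geq H(V_l|V_{l-1},v)-C\geq H(V_l|v)-2C.
\end{equation*}
For $j\in J_l$ we have $k_j^l=\chi_j(v)+\chi_j(w^l)$. So $V_l$ and $v$ together locate $f_{v,j}^{-1}(X_j)$, and hence $f_{w^l,j}(0)$, up to an error $2\cdot2^{-\chi_j(w^l)}$. Since $w^l$ is independent of $v$, we obtain $H(V_l|v)\geq h_{w^l}(J_l)-C$. Now sum over $l$.
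\end{proof}

Call $(y,\chi)\in\R^d\times\R^d$ \emph{admissible} if there is a block $w$ with $\chi=\chi(w)$ and
\begin{equation*}
\sum_{j\in J}y_j\leq h_w(J)-C_0\quad\text{for all non-empty }J\subset[d].
\end{equation*}
Let $\mathcal A$ be the closure of the set of positive multiples of admissible pairs.

\begin{lemma}\label{lem:test}
If $(y,\chi)$ lies in the closed convex hull of $\mathcal A$ and all $\chi_j>0$, then
\begin{equation*}
\sum_{j=1}^d\frac{y_j}{\chi_j}\leq\dD\Lambda .
\end{equation*}
\end{lemma}

\begin{proof}
By continuity and homogeneity we may assume that $(y,\chi)$ is a finite sum of admissible pairs. Concatenate independent copies of the corresponding blocks. By Lemma~\ref{lem:conc} with $Z=0$, this gives a block $w$ with $\chi(w)=\chi$ and $h_w(J)\geq\sum_{j\in J}y_j$ for all $J$.

Let $\mu$ be the law of the infinite concatenation of independent copies of $w$, and let $X$ have law $\Pi_*\mu$. This is a self-affine measure for an iterate of the IFS. Apply Lemma~\ref{lem:conc} to the non-empty sets among $J_l=\{j:l\chi_j\leq k\}$, $l\geq1$. We get
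\begin{equation*}
H\big([X_j]_k:j\in[d]\big)\geq\sum_j\lfloor k/\chi_j\rfloor(y_j-C_0)-C.
\end{equation*}
By \eqref{eq:entdim}, $\dH\Pi_*\mu\geq\sum_j(y_j-C_0)/\chi_j$. If $\ell$ is the length of $w$, then $\ell^{-1}\sum_{m<\ell}\sigma^m_*\mu$ is invariant and is at least $\mu/\ell$. Thus $\dH\Pi_*\mu\leq\dD\Lambda$. Finally, replace $(y,\chi)$ by $(ny,n\chi)$ and let $n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

\subsection{A family of sponges}\label{sub:fam}

The construction has parameters $q>1$, $\kappa>0$ and $c\in\R$. Put
\begin{equation*}
P=1+q+\cdots+q^{d-2},\qquad Q=P+q^{d-1},\qquad U=q^{d-1}-1.
\end{equation*}
Let $g:\R\to\R$ be the continuous function with $g(0)=0$ which has slope $q^m$ on $[m,m+1]+d\Z$ for $m=0,\ldots,d-1$. Then $g(t+d)=g(t)+Q$. Define
\begin{equation*}
u(t)=g(t+1)-g(t)-1,\qquad W(x)=\min\{1,\kappa\,u(g^{-1}(x))\},\qquad\zeta_j(t)=g(t-j)+cj .
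\end{equation*}
The function $u$ is non-negative, $d$-periodic and $q^{d-1}$-Lipschitz. Both $u$ and $g$ are affine between consecutive integers, and $u(m)=(q-1)g(m)$ for $m=0,\ldots,d-1$. Hence $u\circ g^{-1}$ is $Q$-periodic and
\begin{equation}\label{eq:tri}
u\circ g^{-1}\text{ is affine on $[0,P]$ and on $[P,Q]$, with values $0,U,0$ at $0,P,Q$.}
\end{equation}

We choose three large numbers in this order: an integer $K$, a number $L\geq K$ with $2^{LQ}\in\N$, and a number $B$. The set of \emph{types} is $\mathcal T=K^{-1}\Z\cap[0,d)$, and it has $M=dK$ elements. For $\tau\in\mathcal T$ and $j\in[d]$ let
\begin{equation*}
\chi_{\tau,j}=B\,2^{L\zeta_j(\tau)},\qquad\rho_{\tau,j}=\min\{1,\kappa\,u(\tau-j)\},\qquad m_{\tau,j}=\Big\lceil\frac{2^{\rho_{\tau,j}\chi_{\tau,j}}}{2M}\Big\rceil .
\end{equation*}
Note that
\begin{equation}\label{eq:m}
\rho_{\tau,j}\chi_{\tau,j}-\log(2M)\leq\log m_{\tau,j}\leq\rho_{\tau,j}\chi_{\tau,j}.
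\end{equation}
For large $B$ we have $\sum_\tau m_{\tau,j}2^{-\chi_{\tau,j}}<1$. So for each $j$ we can place $m_{\tau,j}$ closed intervals of length $2^{-\chi_{\tau,j}}$, for every $\tau$, in $(0,1)$, all of them pairwise disjoint. A box of type $\tau$ is a product of $d$ intervals of type $\tau$, one from each coordinate. For every box of every type, take the affine map with positive diagonal linear part which sends $[0,1]^d$ onto it. The attractor $\Lambda$ of these maps is a strongly separated Bara\'nski sponge.

\subsection{Invariant measures}

For $\chi\in(0,\infty)^d$ and $j\in[d]$ define
\begin{equation*}
\chi_0:=2^{L(Q-cd)}\chi_d,\qquad\gamma_j(\chi):=\frac1L\log\frac{\chi_{j-1}}{\chi_j}+c-1 .
\end{equation*}
The functions $\gamma_j$ are unchanged when $\chi$ is multiplied by a constant, and their sum telescopes:
\begin{equation}\label{eq:tele}
\sum_{j=1}^d\gamma_j(\chi)=Q-d .
\end{equation}
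Since $\zeta_0-\zeta_d=Q-cd$, the vector $\chi_\tau=(\chi_{\tau,j})_j$ satisfies $\gamma_j(\chi_\tau)=u(\tau-j)$ for all $j\in[d]$.

\begin{lemma}\label{lem:count}
Every non-empty word $w$ satisfies $\gamma_j(\chi(w))\geq0$. Let $\varepsilon>0$ and let $B$ be large enough. Then for all $j\in[d]$ and $s,b\geq0$, the non-empty words $w$ with $\chi_j(w)\leq s$ and $\gamma_j(\chi(w))\leq b$ give at most $2^{(\kappa b+\varepsilon)s}$ different maps $f_{w,j}$.
\end{lemma}

\begin{proof}
Let $\tau_1,\ldots,\tau_n$ be the types of the letters of $w$, and put $p_l=\chi_{\tau_l,j}/\chi_j(w)$. These weights sum to $1$. By concavity of the logarithm,
\begin{equation*}
\sum_lp_l\log\frac{\chi_{\tau_l,j-1}}{\chi_{\tau_l,j}}\leq\log\frac{\chi_{j-1}(w)}{\chi_j(w)},\qquad\text{so}\qquad0\leq\sum_lp_l\,u(\tau_l-j)\leq\gamma_j(\chi(w)).
\end{equation*}
By \eqref{eq:m}, the number of maps $f_{w,j}$ with a given sequence of types is therefore at most $\prod_lm_{\tau_l,j}\leq2^{\kappa bs}$. The words in question have length at most $s/\min_\tau\chi_{\tau,j}$. So there are at most $(M+1)^{s/\min_\tau\chi_{\tau,j}}\leq2^{\varepsilon s}$ sequences of types if $B$ is large.
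\end{proof}

\begin{lemma}\label{lem:dyn}
With $\varepsilon$ and $B$ as in Lemma~\ref{lem:count}, $\dD\Lambda\leq\kappa(Q-d)+(\kappa+d)\varepsilon$.
\end{lemma}

\begin{proof}
Let $\mu$ be invariant. By the ergodic theorem $\chi(\ii|n)/n$ converges almost surely, and hence so does each $\gamma_j(\chi(\ii|n))$. By \eqref{eq:tele}, $\mu$ is carried by the countably many sets
\begin{equation*}
\Omega=\{\ii:\ \gamma_j(\chi(\ii|n))\leq b_j\text{ for all }n\geq n_0\text{ and }j\in[d]\},
\end{equation*}
where $n_0\in\N$ and the $b_j\geq0$ are rationals with $\sum_jb_j\leq Q-d+\varepsilon$. Fix $j$ and a large $s$. For each $\ii\in\Omega$ take its longest prefix $w$ with $\chi_j(w)\leq s$. By Lemma~\ref{lem:count}, the $j$th coordinate projection of $\Pi(\Omega)$ is covered by $2^{(\kappa b_j+\varepsilon)s}$ intervals of length $O(2^{-s})$. Taking the product over $j$, the upper box dimension of $\Pi(\Omega)$ is at most $\kappa\sum_jb_j+d\varepsilon$.
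\end{proof}

\subsection{A non-stationary measure}

\begin{lemma}\label{lem:mass}
Let $\varepsilon>0$, and let $K$ and then $B$ be large enough. For every $\xi\geq0$ with $2^{L\xi}\in\N$ there is a probability measure $\nu_\xi$ on $\Lambda$ such that every axis-parallel cube $I$ of side $2^{-s}$, $s\geq1$, satisfies
\begin{equation*}
-\log\nu_\xi(I)\geq\int_1^s\sum_{j=1}^dW\Big(\frac{\log(v/B)}L-\xi-cj\Big)\,dv-\varepsilon s-O(1).
\end{equation*}
\end{lemma}

\begin{proof}
We prescribe a sequence of types in stages $t=0,1/K,2/K,\ldots$. If $t=\tau+\ell d$ with $\tau\in\mathcal T$ and $\ell\in\Z$, then stage $t$ consists of $2^{L(\xi+\ell Q)}$ letters of type $\tau$. Choose the letters independently, each uniformly among those of the prescribed type. Let $\nu_\xi$ be the law of the resulting point of $\Lambda$. Its $d$ coordinates are independent.

Fix $j$. Stage $t$ contributes $B\,2^{L(\xi+\zeta_j(t))}$ to $\chi_j$. Since $L\geq K$ and $g$ has slope at least $1$, this is at least twice the contribution of the previous stage. So the total contribution $s_j(t)$ of the stages up to $t$ lies between the contributions of stages $t$ and $t+1/K$. For $s_j(t-1/K)<v\leq s_j(t)$ put $\rho_j(v)=\min\{1,\kappa u(t-j)\}$, with $s_j(-1/K)=0$. If $t>0$, then for such $v$ the number
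\begin{equation*}
x=L^{-1}\log(v/B)-\xi-cj
\end{equation*}
satisfies $|g^{-1}(x)-(t-j)|\leq1/K$. Hence $|\rho_j(v)-W(x)|\leq\kappa q^{d-1}/K\leq\varepsilon/(2d)$.

Let $\tau_1\ldots\tau_n$ be the longest initial sequence of types with $\sum_l\chi_{\tau_l,j}\leq s$. The corresponding intervals in coordinate $j$ are disjoint and have length at least $2^{-s}$. So the $j$th side of $I$ meets at most three of them, and each has mass $\prod_lm_{\tau_l,j}^{-1}$. For large $B$, \eqref{eq:m} gives
\begin{equation*}
\sum_{l=1}^n\log m_{\tau_l,j}\geq\sum_{l=1}^n\Big(\rho_{\tau_l,j}-\frac\varepsilon{2d}\Big)\chi_{\tau_l,j}\geq\int_0^s\rho_j(v)\,dv-\frac{\varepsilon s}{2d}-O(1).
\end{equation*}
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Take $q=q_d$. Then $q^{d-1}=(d-1)P$ and $Q=dP$. Put
\begin{equation*}
c=(d+1)P,\qquad\kappa=\frac{\alpha(d-1)}{dU}.
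\end{equation*}
Since $\zeta_j-\zeta_{j-1}\geq c-q^{d-1}>0$, the sponge is of GL type. Moreover,
\begin{equation*}
\kappa(Q-d)=\alpha\,\frac{(d-1)(P-1)}{q^{d-1}-1}=\theta_d\,\alpha,
\end{equation*}
so Lemma~\ref{lem:dyn}, applied with a smaller $\varepsilon$, gives the bound on $\dD\Lambda$.

As $c\equiv P\pmod Q$, the function $\sum_jW(x-cj)=\sum_jW(x-jP)$ is $P$-periodic. By \eqref{eq:tri}, on $[0,P]$ each term is the minimum of $1$ and an affine function. So the sum is concave on $[0,P]$, and its minimum is attained at $x=0$. At the points $0,P,\ldots,(d-1)P$ the function $u\circ g^{-1}$ takes each of the values $mU/(d-1)$, $0\leq m\leq d-1$, once. Therefore
\begin{equation*}
\sum_{j=1}^dW(x-cj)\geq\sum_{m=0}^{d-1}\min\Big\{1,\frac{\alpha m}d\Big\}\quad\text{for all }x\in\R.
\end{equation*}
Lemma~\ref{lem:mass} with $\xi=0$ and the mass distribution principle give the bound on $\dH\Lambda$.
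\end{proof}

\section{Upper bound for \texorpdfstring{$\dH\Lambda$}{the Hausdorff dimension}}\label{sec:up}

In this section $\Lambda$ is an arbitrary sponge. Theorem~\ref{thm:up} is trivial if $\dH\Lambda=0$, so we fix $0<\Delta<\dH\Lambda$. We also fix $D\geq\dD\Lambda$.

\subsection{The entropy profile of a Frostman measure}

\begin{prop}\label{prop:prof}
There are functions $S_j,E_j:[0,\infty)\to[0,\infty)$, $j\in[d]$, which vanish at $0$ and have the following properties. Here $Y_j:=E_j\circ S_j$, $Y=(Y_j)_j$ and $S=(S_j)_j$.
\begin{enumerate}[(a)]
\item $S_j$ is increasing and bi-Lipschitz. $E_j$ is non-decreasing and $1$-Lipschitz.
\item $\sum_jE_j(s)\geq\Delta s$ for all $s\geq0$.
\item $(Y(t),S(t))\in\mathcal A$ for all $t>0$.
\item If $\Lambda$ is a Bara\'nski sponge, then $(Y(t')-Y(t),S(t')-S(t))\in\mathcal A$ for all $t'>t\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Frostman's lemma there is a probability measure on $\Lambda$ which gives mass $O(r^\Delta)$ to every ball of radius $r$. Lift it to a measure $\mu$ on $\Sigma$.

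Let $n$ be large and $b=\lceil n^{2/3}\rceil$. The vector $\chi$ of a word of length $b$ has at most $(b+1)^N$ possible values. So the list of vectors $\chi(\ii|lb)$, $1\leq l\leq\sqrt n$, has $2^{o(n)}$ possible values. Condition $\mu$ on the most likely one, obtaining a measure $\mu_n\leq2^{o(n)}\mu$. Let $\ii$ have law $\mu_n$ and let $X=\Pi(\ii)$. For fixed $t>0$ and large $n$, the prefix $w_t$ of $\ii$ of length $b\lceil tn/b\rceil$ is a block. Let $w_0$ be the empty word.

List the binary digits of $X_1,\ldots,X_d$ by increasing depth, and within each depth by increasing $j$, starting with the integer parts. Let $\eta_j(k)\in[0,1]$ be the entropy of the $k$th digit of $X_j$, $k\geq1$, conditioned on everything earlier in the list. Put
\begin{equation*}
S_j^n(t)=\frac{\chi_j(w_t)}n,\qquad E_j^n(s)=\frac1n\sum_{1\leq k\leq sn}\eta_j(k).
\end{equation*}
These functions satisfy (a) with uniform constants, up to errors $o(1)$. So along a subsequence they converge locally uniformly to functions satisfying (a). By the chain rule and the Frostman bound,
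\begin{equation*}
\sum_j\sum_{k\leq m}\eta_j(k)\geq H\big([X_j]_m:j\in[d]\big)-d\geq\Delta m-o(n)
\end{equation*}
for all $m\in\N$. This gives (b).

We prove (c) and (d) together. Let $t'>t\geq0$, and assume that $t=0$ or that $\Lambda$ is a Bara\'nski sponge. Write $w_{t'}=w_tv$; then $v$ is a block for large $n$. Put $k_j=\lfloor\chi_j(w_t)\rfloor$ and $k_j'=\lfloor\chi_j(w_{t'})\rfloor$.

The value $[X_j]_{k_j}$ leaves boundedly many possibilities for the map $f_{w_t,j}$. This is trivial for $t=0$. In the Bara\'nski case it holds because different such maps send $(0,1)$ to disjoint intervals of length $2^{-\chi_j(w_t)}$. Furthermore, $f_{w_t,j}$ and $[f_{v,j}(0)]_{\chi_j(v)}$ together leave boundedly many possibilities for $[X_j]_{k'_j}$. So, given $J\subset[d]$, we can add boundedly many bits to $([f_{v,j}(0)]_{\chi_j(v)})_{j\in J}$ and obtain a random variable $V$ with the following property: for every $j\in J$, the value $[X_j]_{k_j'}$ is a function of $V$ and $[X_j]_{k_j}$.

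In particular, if $j\in J$ and $k_j<k\leq k_j'$, then the $k$th digit of $X_j$ is a function of $V$ and of the earlier entries of the list. Its mutual information with $V$, given these entries, is therefore $\eta_j(k)$. The chain rule for mutual information yields
\begin{equation*}
h_v(J)+C\geq H(V)\geq\sum_{j\in J}\ \sum_{k_j<k\leq k_j'}\eta_j(k).
\end{equation*}
Thus the numbers $y_j=\sum_{k_j<k\leq k'_j}\eta_j(k)-C-C_0$ form an admissible pair with $\chi(v)$. Divide by $n$ and pass to the limit.
\end{proof}

Define continuous functions $\varphi_j:\R\to[0,1]$ by $\varphi_j(x)=e^{-x}E_j(e^x)$. By (b), (c) and Lemma~\ref{lem:test},
\begin{equation}\label{eq:two}
\sum_j\varphi_j(x)\geq\Delta\quad(x\in\R),\qquad\qquad\sum_j\varphi_j(\ln S_j(t))\leq D\quad(t>0).
\end{equation}
Combining different times gives more information.

\begin{lemma}\label{lem:sep}
Let $J\subset[d]$ be non-empty and let $\sum_{j\in J}a_j\geq D$. Then there are numbers $\beta_j\geq0$, $j\in J$, not all zero, such that
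\begin{equation*}
\sum_{j\in J}\beta_j\big(Y_j(t)-a_jS_j(t)\big)\leq0\quad\text{for all }t>0 .
\end{equation*}
\end{lemma}

\begin{proof}
Consider the convex cone in $\R^J$ generated by the vectors $(Y_j(t)-a_jS_j(t))_{j\in J}$. Suppose that it meets the open positive orthant. Then some positive combination $(y,\chi)$ of the pairs $(Y(t),S(t))$ has $y_j/\chi_j>a_j$ for all $j\in J$. The other $y_j$ are non-negative, so this contradicts Lemma~\ref{lem:test}. Hence a hyperplane separates the cone from the orthant, and we take $\beta$ to be its normal.
\end{proof}

Fix a non-principal ultrafilter on $\N$. For a bounded measurable function $G$ on $\R$, let $\langle G\rangle$ be the limit of $\frac1n\int_0^nG$ along it, and put $\dens A=\langle\mathbf 1_A\rangle$. This mean is linear, positive and translation invariant. By \eqref{eq:two},
\begin{equation}\label{eq:mean}
\sum_j\langle\varphi_j\rangle\geq\Delta .
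\end{equation}
Since $\ln S_j(T)=\ln T+O(1)$, substituting $s=S_j(t)$ and integrating by parts gives
\begin{equation}\label{eq:parts}
\int_1^T\frac{dY_j}{S_j}=\int_0^{\ln T}\varphi_j(x)\,dx+O(1)\qquad(T\geq1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:up}}

We take $D=\dD\Lambda$ and prove each inequality with $\Delta$ in place of $\dH\Lambda$. The theorem follows by letting $\Delta\nearrow\dH\Lambda$.

\begin{proof}[Proof of (i)]
Let $\delta$ be the largest of the numbers $\sup\varphi_j-\inf\varphi_j$, attained at $j=i$. From \eqref{eq:two},
\begin{equation*}
\Delta\leq\inf\varphi_i+\sum_{j\neq i}\sup\varphi_j,\qquad D\geq\sup\varphi_i+\sum_{j\neq i}\inf\varphi_j .
\end{equation*}
Subtracting gives $\Delta-D\leq(d-2)\delta$. The same two inequalities give $\delta\leq d-\Delta$ and $\delta\leq D$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $J$ consist of $k$ indices with the largest values of $\langle\varphi_j\rangle$. Apply Lemma~\ref{lem:sep} with $a_j=D/k$, and put
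\begin{equation*}
\widetilde S=\sum_{j\in J}\beta_jS_j,\qquad\widetilde N=\sum_{j\in J}\beta_j(S_j-Y_j).
\end{equation*}
Then $0\leq\widetilde N\leq\widetilde S$ and $\widetilde N\geq(1-D/k)\widetilde S$. Each $S_j-Y_j$ is non-decreasing, and $\beta_j/\widetilde S\leq1/S_j$. Hence, integrating by parts,
\begin{equation*}
\sum_{j\in J}\int_1^T\frac{d(S_j-Y_j)}{S_j}\geq\int_1^T\frac{d\widetilde N}{\widetilde S}\geq\int_1^T\frac{\widetilde N}{\widetilde S}\,\frac{d\widetilde S}{\widetilde S}-1\geq\Big(1-\frac Dk\Big)\ln T-O(1).
\end{equation*}
By \eqref{eq:parts}, \eqref{eq:mean} and the choice of $J$,
\begin{equation*}
1-\frac Dk\leq\sum_{j\in J}(1-\langle\varphi_j\rangle)\leq\frac kd\,(d-\Delta).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of (iii)]
We show that $\langle\varphi_i\rangle+\langle\varphi_j\rangle\leq D$ whenever $i\neq j$. Averaging over all pairs and using \eqref{eq:mean} then gives $\Delta\leq dD/2$. To simplify notation, let the pair be $\{1,2\}$.

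The function $\omega=\ln(S_1/S_2)$ is bounded and Lipschitz on $[1,\infty)$. Fix $\delta>0$ and cover its range by finitely many disjoint intervals $I$ of length $\delta$. For such an $I$ let $\Omega=\{t\in[1,T]:\omega(t)\in I\}$ and
\begin{equation*}
A_j=\int_\Omega\frac{dS_j}{S_j},\qquad V_j=\int_\Omega\frac{dY_j}{S_j}.
\end{equation*}
By the change of variables formula, $|A_1-A_2|=\big|\int_{\omega(1)}^{\omega(T)}\mathbf 1_I\big|\leq\delta$.

By Proposition~\ref{prop:prof}(d), the derivative $(Y',S')$ lies in $\mathcal A$ almost everywhere. If $\Omega$ has positive measure, then Lemma~\ref{lem:test} applies to $\int_\Omega(Y',S')S_2^{-1}\,dt$. On $\Omega$ the ratio $S_1/S_2$ varies by a factor at most $e^\delta$. So we obtain $e^{-\delta}V_1/A_1+V_2/A_2\leq D$, and hence
\begin{equation*}
V_1+V_2\leq e^\delta D\,(A_2+\delta).
\end{equation*}
This also holds if $\Omega$ is a null set. Summing over $I$ and using \eqref{eq:parts} gives $\langle\varphi_1\rangle+\langle\varphi_2\rangle\leq e^\delta D$. Let $\delta\to0$.
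\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The right-hand side in Theorem~\ref{thm:sharp} equals $\Psi(D):=\int_0^1\min\{1,Dx\}\,dx$. Since $\theta_d<1$, Theorem~\ref{thm:ex} with $\alpha=D$ and small $\varepsilon$ shows that the lower limit is at least $\Psi(D)$.

For the upper bound we keep the notation of Section~\ref{sec:up} and consider the non-decreasing function
\begin{equation*}
F(a):=\frac1d\sum_{j=1}^d\dens\{x:\varphi_j(x)\leq a\},\qquad a\geq0 .
\end{equation*}
Approximating the $\varphi_j$ uniformly by simple functions, we obtain from \eqref{eq:mean} that
\begin{equation}\label{eq:F}
\frac\Delta d\leq1-\int_0^1F(a)\,da .
\end{equation}

\begin{lemma}\label{lem:cover}
Let $k\leq d$ and let $a_1,\ldots,a_k\in[0,1]$ satisfy $\sum_la_l\geq D$. Then for all $\eta\in(0,1)$ and $R>0$,
\begin{equation*}
\sum_{l=1}^kF(a_l+\eta)\geq1-\frac{k\ln(k/\eta)}R-\frac{k^2De^R}{\eta(d-1)}.
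\end{equation*}
\end{lemma}

\begin{proof}
Put $r=\ln(k/\eta)$. We first define two kinds of exceptional sets. For $i\neq j$ let
\begin{equation*}
\mathcal B_{i,j}=\{\ln S_i(t):\ t>0,\ \varphi_j(\ln S_j(t))\geq\eta e^{-R}\}.
\end{equation*}
By \eqref{eq:two}, for fixed $i$ a point belongs to at most $De^R/\eta$ of these sets. Hence
\begin{equation}\label{eq:B}
\sum_{j\neq i}\dens\mathcal B_{i,j}\leq De^R/\eta .
\end{equation}
Next, let $\mathcal C_j$ be the set of $x$ such that $\varphi_j(x)>\eta$ and, for some $z\in[x-r,x]$, we have $\varphi_j\leq\eta$ on $[z-R,z]$. Suppose that $x'<x$ both lie in $\mathcal C_j$, and let $z$ correspond to $x$. Then $x'\notin[z-R,z]$, so either $x-x'<r$ or $x-x'>R$. Thus every interval of length $R$ meets $\mathcal C_j$ in a set of diameter at most $r$, and
\begin{equation}\label{eq:C}
\dens\mathcal C_j\leq r/R .
\end{equation}

Now take distinct indices $j_1,\ldots,j_k$, and apply Lemma~\ref{lem:sep} with the number $a_l$ assigned to $j_l$. Write $\beta_l$ for the resulting weights, and ignore those $l$ for which $\beta_l=0$. Put $z_l(t)=\ln(\beta_lS_{j_l}(t))$ and $\psi_l(x)=\varphi_{j_l}(x-\ln\beta_l)$. The lemma says that
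\begin{equation}\label{eq:sep}
\sum_le^{z_l(t)}\big(\psi_l(z_l(t))-a_l\big)\leq0\quad\text{for all }t>0.
\end{equation}

Suppose that $x\in\R$ satisfies $\psi_l(x)>a_l+\eta$ for every $l$. Choose $t$ with $\max_lz_l(t)=x$, and let $p$ be an index which attains the maximum. The $p$th term of \eqref{eq:sep} exceeds $\eta e^x$. So the term of some $l\neq p$ is less than $-\eta e^x/k$. As $a_l\leq1$, this forces $z:=z_l(t)\in[x-r,x]$. There are two cases.
\begin{itemize}
\item If $\psi_l(z)\geq\eta e^{-R}$, then $x-\ln\beta_p\in\mathcal B_{j_p,j_l}$.
\item If $\psi_l(z)<\eta e^{-R}$, then $\psi_l\leq\eta$ on $[z-R,z]$, because $v\mapsto e^v\psi_l(v)$ is non-decreasing. Hence $x-\ln\beta_l\in\mathcal C_{j_l}$.
\end{itemize}
We have shown that $\R$ is covered by one translate of each of the sets $\{\varphi_{j_l}\leq a_l+\eta\}$, $\mathcal B_{j_p,j_l}$ and $\mathcal C_{j_l}$. By \eqref{eq:C},
\begin{equation*}
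1\leq\sum_{l=1}^k\dens\{\varphi_{j_l}\leq a_l+\eta\}+\sum_{p\neq l}\dens\mathcal B_{j_p,j_l}+\frac{kr}R .
\end{equation*}
Average over all choices of $j_1,\ldots,j_k$ and use \eqref{eq:B}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:sharp}]
Take any sequence of sponges $\Lambda_d\subset\R^d$ with $d\to\infty$ and $\dD\Lambda_d\leq D$, and numbers $0<\Delta_d<\dH\Lambda_d$ such that $\Delta_d/d$ converges. We must show that the limit is at most $\Psi(D)$.

By Helly's selection theorem we may assume that the corresponding functions $F$ converge pointwise. Let $F_*$ be the right-continuous modification of the limit. Apply Lemma~\ref{lem:cover} with $R=\frac12\ln d$, let $d\to\infty$, and then let $\eta\to0$. We obtain, for every $k$,
\begin{equation}\label{eq:bins}
\sum_{l=1}^kF_*(a_l)\geq1\quad\text{whenever }a_1,\ldots,a_k\in[0,1]\text{ and }\sum_la_l\geq D .
\end{equation}
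Put $b=\min\{1,1/D\}$ and $G(x)=F_*(Dx)-x$ on $[0,b]$. By \eqref{eq:bins}, $G$ satisfies the hypothesis of Lemma~\ref{lem:pack}. Therefore $\int_0^{Db}F_*\geq Db^2/2$.

If $D\geq1$, this reads $\int_0^1F_*\geq1/(2D)$. If $D<1$, then \eqref{eq:bins} also gives $F_*=1$ on $[D,1]$, so $\int_0^1F_*\geq1-D/2$. In both cases \eqref{eq:F} yields $\lim\Delta_d/d\leq\Psi(D)$.
\end{proof}

\section{Examples}

\subsection{Three dimensions}
Here $q_3=1+\sqrt3$ and $\theta_3=2-2/\sqrt3$. Theorem~\ref{thm:ex} with $\alpha=3/2$ gives GL sponges in $\R^3$ with
\begin{equation*}
\dD\Lambda\leq3-\sqrt3+\varepsilon\quad\text{and}\quad\dH\Lambda\geq3/2-\varepsilon .
\end{equation*}
This is the example of Figure~\ref{fig}. So the supremum of the gap in $\R^3$ is at least $\sqrt3-3/2=0.232\ldots$. By Theorem~\ref{thm:up}(i) it is at most $1$.

\subsection{Higher dimensions}
For $d=n=5$, Corollary~\ref{cor:n} gives a sponge with $\dH\Lambda>2$ and $\dD\Lambda<1$. For $d=200$ and $n=20$ it gives a sponge with $\dH\Lambda>189.5$ and $\dD\Lambda<10$. No sponge in $\R^{200}$ has a gap greater than $186$.

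\section{Application to horseshoes}\label{sec:horse}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
We use the sponge $\Lambda\subset\R^3$ of Subsection~\ref{sub:fam} with $q=9$, $\kappa=1/80$ and $c=1$. Then $Q=91$ and $U=80$. Let $\varepsilon=1/300$.

\emph{Lower bound for a power of $\Lambda$.} By \eqref{eq:tri}, $W$ is continuous and has mean $1/2$ over a period. Choose a power of two $m$ so large that
\begin{equation*}
\frac1m\sum_{l=0}^{m-1}W(x-lQ/m)\geq\frac12-\varepsilon\quad\text{for all }x\in\R .
\end{equation*}
Choose $K,L,B$ so that $2^{LQ/m}\in\N$ and Lemmas~\ref{lem:count} and~\ref{lem:mass} hold. The mass distribution principle, applied to the product of the measures $\nu_{lQ/m}$, gives
\begin{equation}\label{eq:power}
\dH\Lambda^m\geq m\,(3/2-4\varepsilon).
\end{equation}

\emph{Upper bound for $\Lambda$.} Let $0<\Delta<\dH\Lambda$ and take the functions of Proposition~\ref{prop:prof}. By Lemma~\ref{lem:count}, every admissible pair satisfies $\gamma_j(\chi)\geq0$ and $y_j/\chi_j\leq\kappa\gamma_j(\chi)+\varepsilon$. These inequalities pass to the pairs $(Y(t),S(t))\in\mathcal A$.

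Put $z_j=L^{-1}\log S_j$ for $j=1,2,3$, and $z_0=z_3+88$. These are increasing bijections from $(0,\infty)$ to $\R$. The differences $b_j(t):=z_{j-1}(t)-z_j(t)=\gamma_j(S(t))$ are non-negative and sum to $88$. Let $M_j=\sup_tb_j(t)$ and $\ell_j=b_j\circ z_j^{-1}$. Proposition~\ref{prop:prof}(b) at $s=2^{Lx}$ gives
\begin{equation*}
\ell_1(x)+\ell_2(x)+\ell_3(x)\geq\delta:=(\Delta-3\varepsilon)/\kappa\quad\text{for all }x\in\R .
\end{equation*}
By monotonicity, $x\leq z_j(t)$ implies $\ell_j(x)\leq z_{j-1}(t)-x$. Taking $x=z_2(t)$ twice and $x=z_3(t)$ once, we find that at every time $t$,
\begin{equation*}
\delta\leq(b_1+b_2)+b_2+M_3,\qquad\delta\leq M_1+b_2+M_3,\qquad\delta\leq M_1+(b_2+b_3)+b_3 .
\end{equation*}
In the first inequality let $b_3(t)\to M_3$; this gives $\delta\leq2\cdot88-M_3$. Add the other two and let $b_1(t)\to M_1$; this gives $2\delta\leq2\cdot88+M_3$. Hence $3\delta\leq4\cdot88$, and
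\begin{equation*}
\dH\Lambda\leq22/15+3\varepsilon<3/2-4\varepsilon .
\end{equation*}

By \eqref{eq:power}, $\dH\Lambda^m>m\dH\Lambda$. Since $m$ is a power of two, one of the sets $\Gamma=\Lambda,\Lambda^2,\Lambda^4,\ldots$ satisfies $\dH(\Gamma\times\Gamma)>2\dH\Gamma$. It is a strongly separated sponge for the product IFS.

\emph{The horseshoe.} Let $\{f_i\}$ be this IFS and let $I$ be the unit cube of its ambient space. The formula
\begin{equation*}
T(f_i(x),y)=(x,f_i(y))
\end{equation*}
maps the disjoint boxes $f_i(I)\times I$ affinely, with determinant $1$, onto the disjoint boxes $I\times f_i(I)$. It expands the first factor and contracts the second. Its maximal invariant set is $\Gamma\times\Gamma$, with local unstable slices $\Gamma\times\{y\}$ and local stable slices $\{x\}\times\Gamma$.
\end{proof}

\appendix
\section{A packing inequality}

The next lemma is a dual form of the known fact that items uniformly distributed on $[0,b]$ can be packed into unit bins with asymptotically no waste; see \cite{Lou}. We include a short proof.

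\begin{lemma}\label{lem:pack}
Let $0<b\leq1$ and let $G:[0,b]\to\R$ be a bounded Borel function. Assume that $\sum_lG(x_l)\geq0$ for every finite sequence in $[0,b]$ with $\sum_lx_l=1$. Then $\int_0^bG\geq0$.
\end{lemma}

\begin{proof}
If $b>1/2$, then pairing $x$ with $1-x$ gives $\int_{1-b}^bG\geq0$, and it remains to treat the interval $[0,1-b]$. So assume that $b\leq1/2$.

For $x\in(0,b]$ put $n(x)=\lfloor1/x\rfloor\geq2$ and $T(x)=1-n(x)x\in[0,x)$. By hypothesis $G+(G\circ T)/n\geq0$. On bounded Borel functions on $(0,b]$ define the positive operator
\begin{equation*}
\mathcal Lh(y)=\sum_{x:\,T(x)=y}\frac{h(x)}{n(x)^2}.
\end{equation*}
There is at most one preimage for each value of $n(x)$, so $\|\mathcal L\|\leq\sum_{n\geq2}n^{-2}<1$. Thus $h=\sum_{k\geq0}\mathcal L^{2k}(1-\mathcal L1)$ is bounded and non-negative, and $h+\mathcal Lh=1$. Since $|T'|=n$ almost everywhere, a change of variables gives
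\begin{equation*}
\int_0^bG=\int_0^b(h+\mathcal Lh)\,G=\int_0^bh\cdot\Big(G+\frac{G\circ T}n\Big)\geq0 .\qedhere
\end{equation*}
\end{proof}

\end{document}
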